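# An elementary proof that Hilb of Hilb is a moduli space of $G$-constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a normal subgroup of a finite group $G\subset \mathrm{SL}_3(\mathbb C)$. Ishii, Ito and Nolla de Celis proved that the crepant resolution $G/N\text{-Hilb}(N\text{-Hilb}(\mathbb C^3))$ is the moduli space of $\theta$-stable $G$-constellations for an explicit $\theta$. We replace their argument, which uses a derived equivalence and Jordan–Hölder filtrations, by a comparison of coefficients in one affine chart of $N$-Hilb. The same computation gives a closed immersion for every finite subgroup of $\mathrm{GL}_n(\mathbb C)$.

## 1. The theorem

### Setting

Let $G\subset \mathrm{GL}_n(\mathbb C)$ be finite and let $N\trianglelefteq G$. Put $H=G/N$ and $S=\mathbb C[x_1,\dots,x_n]$. Points of schemes are closed points, and unadorned tensor products are over $\mathbb C$.

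A *$G$-constellation* is a $G$-equivariant $S$-module that is isomorphic, as a representation, to the regular representation $\mathbb CG$. A *stability parameter* is an additive $\mathbb Q$-valued function $\theta$ on representations of $G$ with $\theta(\mathbb CG)=0$. A constellation is *$\theta$-stable* if $\theta(F)>0$ for every nonzero proper $G$-invariant submodule $F$. It is *$\theta$-semistable* if $\theta(F)\ge0$ for all such $F$.

The parameter $\theta$ is *generic* if these two notions agree. It is *$0$-generated* if it is positive on every nontrivial irreducible representation, or equivalently on every nonzero representation without invariants.

Fix $0$-generated parameters $\theta^N$ for $N$ and $\theta^H$ for $H$, and put
$$
\theta(E)=\theta^N(E|_N)+\varepsilon\,\theta^H(E^N),\qquad \varepsilon\in\mathbb Q_{>0}.
$$
This is the parameter of [IIN, Definition 2.4], because $E^N$ is either $E$ or $0$ when $E$ is irreducible.

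For a finite group $K$ acting on a quasi-projective scheme $X$, a *$K$-cluster* is a $K$-invariant finite subscheme whose coordinate ring is isomorphic to $\mathbb CK$ as a representation. We write $K\text{-Hilb}(X)$ for the fine moduli scheme of all $K$-clusters.

Let $Y=N\text{-Hilb}(\mathbb C^n)$, with its natural action of $H$. Let $\mathcal R$ be the tautological quotient of $S\otimes\mathcal O_Y$. It is a $G$-equivariant vector bundle whose fibre at $y$ is the coordinate ring $S/I_y$ of the cluster $y$. To an $H$-cluster $W\subset Y$ we attach, as in [IIN], the $G$-equivariant $S$-module
$$
B_W=\Gamma(W,\mathcal R|_W).
$$
These modules form a flat family: pull $\mathcal R$ back to the universal $H$-cluster, and push it forward along the finite flat projection to $H\text{-Hilb}(Y)$. The character of $B_W$ is therefore locally constant, so
$$
M=\{\,W\in H\text{-Hilb}(Y)\;:\;B_W\cong\mathbb CG\,\}
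$$
is an open and closed subscheme of $H\text{-Hilb}(Y)$.

The scheme $M$ contains the free orbits. Indeed, the $N$-orbits in a free $G$-orbit $O\subset\mathbb C^n$ form an $H$-cluster $W$ with $B_W=\mathbb C[O]$.

The *iterated Hilbert scheme* is the connected component of $H\text{-Hilb}(Y)$ containing the free orbits, as in [IIN, Lemma 2.2]. For $G\subset\mathrm{SL}_3(\mathbb C)$ it is the crepant resolution denoted there by $G/N\text{-Hilb}(N\text{-Hilb}(\mathbb C^3))$. The appendix explains why the component must be specified.

**Theorem.** *For all sufficiently small $\varepsilon>0$, the parameter $\theta$ is generic and lies in a chamber $C$ independent of $\varepsilon$. Let $\mathcal M_\theta=\mathcal M_C$ be the moduli space of $\theta$-stable $G$-constellations.*

**(a)** *For every $n$, the assignment $W\mapsto B_W$ defines a closed immersion $\varphi\colon M\to\mathcal M_\theta$ over $\mathbb C^n/G$.*

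**(b)** *If $G\subset\mathrm{SL}_3(\mathbb C)$, then $M$ is the iterated Hilbert scheme and $\varphi$ is an isomorphism. Thus the iterated Hilbert scheme is a crepant resolution of $\mathbb C^3/G$ isomorphic to $\mathcal M_C$, and $(B_W)$ is the universal family.*

### Previous work

Part (b) is the main theorem of Ishii, Ito and Nolla de Celis [IIN, Theorems 1.5 and 2.7]. The parameter $\theta$ and the family $(B_W)$ are theirs. The difficulty is to show that a submodule $F\subset B_W$ with $\theta^N(F)=0$ comes from an ideal of $\mathcal O_W$. They take Jordan–Hölder filtrations of semistable sheaves, lift them inductively through the derived equivalence of Bridgeland, King and Reid [BKR], and deduce equivariance from the uniqueness of the lift. They conclude by using that both spaces are crepant resolutions.

Two later results are more general in other directions, and we do not reprove them.

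- Ishii [Is, Theorem 7.5] allows more general stability parameters, for $n\le 3$ and $N\subset\mathrm{SL}_n(\mathbb C)$. His proof uses the same derived equivalence, together with Harder–Narasimhan filtrations.
- Yamagishi [Ya] proves that every projective crepant resolution of $\mathbb C^3/G$ is some $\mathcal M_C$, extending the abelian case of Craw and Ishii [CI]. His proof uses Cox rings, derived equivalences and wall-crossing.

### What is new

The proof is new, and to my knowledge so is (a) in this generality. The derived equivalence, the filtrations, the induction and the uniqueness argument are all replaced by one identity, formula (1) below. That identity also proves that $\varphi$ is an immersion, so we do not need to know beforehand that $Y$ or $M$ is smooth, reduced or crepant. In particular, $\varphi$ identifies the closures of the free orbits in $M$ and in $\mathcal M_\theta$ in every dimension.

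### Results used

We use no lemma of [IIN]. We cite the following three facts, which are also background for the original proof.

**(F1)** The $\theta$-stable $G$-constellations have a quasi-projective fine moduli scheme $\mathcal M_\theta$, families being taken up to twist by a line bundle on the base. The action of $S^G$ on the universal family defines a morphism $\mathcal M_\theta\to\mathbb C^n/G$. See [Ki] and [CI, §2.1 and Proposition 2.2].

**(F2)** The Hilbert–Chow morphism $K\text{-Hilb}(X)\to X/K$, defined by the action of invariant functions on the universal cluster, is projective. See [BKR, §1] and [Bl].

**(F3)** If $G\subset\mathrm{SL}_3(\mathbb C)$ and $\theta$ is generic, then $\mathcal M_\theta\to\mathbb C^3/G$ is a crepant resolution. This is [CI, Theorem 2.5], proved by the method of [BKR].

Fact (F3) is deep, but it says nothing about $N$ or the iterated Hilbert scheme. Part (a) does not use it. The isomorphism in (b) needs only its consequence that $\mathcal M_\theta$ is an integral threefold. Some such input is unavoidable, since for $N=1$ part (b) is the theorem that $G\text{-Hilb}(\mathbb C^3)$ is a crepant resolution.

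## 2. A chart on $N$-Hilb

The following lemma is an equivariant form of the standard charts on Hilbert schemes of points [Ha, GLS].

**Lemma.** *Let $\Sigma\subset Y$ be a nonempty finite set. There are an $N$-subrepresentation $V\subset S$, with $1\in V$ and $V\cong\mathbb CN$, and an affine open set $\operatorname{Spec}D\subset Y$ containing $\Sigma$, such that:*

1. *The natural map $V\otimes D\to\Gamma(\operatorname{Spec}D,\mathcal R)$ is an isomorphism.*
2. *Fix a basis $v_1,\dots,v_r$ of $V$, and write the image of $s\in S$ in $V\otimes D$ as $\sum_i v_i\otimes c_i(s)$. Then the elements $c_i(s)$ generate $D$ as a $\mathbb C$-algebra.*

*Proof.* Let $y\in\Sigma$. Since $S/I_y\cong\mathbb CN$, there is an $f\in S$ whose $N$-translates form a basis of $S/I_y$. This condition on $f$ is the nonvanishing of a determinant, so it defines a nonempty Zariski-open subset of the finite-dimensional vector space $S/\bigcap_{y\in\Sigma}I_y$. Hence a single $f$ works for all $y\in\Sigma$.

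Take the span of the translates of $f$, and replace its trivial summand by $\mathbb C\cdot1$. Call the result $V$. Since $1$ spans $(S/I_y)^N$, the map $V\to S/I_y$ is still an isomorphism for each $y\in\Sigma$. So $\Sigma$ lies in the open set $Y_V$ on which $V\otimes\mathcal O_Y\to\mathcal R$ is an isomorphism.

For a $\mathbb C$-algebra $\Lambda$, a $\Lambda$-point of $Y_V$ is an $N$-invariant ideal of $S\otimes\Lambda$ complementary to $V\otimes\Lambda$. Giving this ideal is the same as giving the projection along it,
$$
P\colon S\otimes\Lambda\to V\otimes\Lambda,\qquad P(s)=\sum_i v_i\otimes c_i(s).
$$
A $\Lambda$-linear map $P$ is such a projection if and only if
$$
P(v)=v,\qquad P(gs)=gP(s),\qquad P(ss')=P\bigl(sP(s')\bigr)
$$
for all $v\in V$, $g\in N$ and $s,s'\in S$. The last condition says that the kernel, which is spanned by the elements $s'-P(s')$, is an ideal.

These conditions are polynomial equations in the coefficients $c_i(s)$, with $s$ running over the monomials. Hence $Y_V=\operatorname{Spec}D$, where $D$ is the algebra with these generators and relations. ∎

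For any $D$-algebra $A$, the pullback of $\mathcal R$ to $\operatorname{Spec}A$ is therefore $V\otimes A$, with $N$ acting on the first factor. Its $N$-invariant part is $1\otimes A$, which we identify with $A$. The ring $S$ acts on this part by
$$
\boxed{\;s\cdot a=\sum_i v_i\otimes c_i(s)\,a\qquad(s\in S,\ a\in A).\;}\tag{1}
$$
In particular, $v\cdot a=v\otimes a$ for $v\in V$.

Since the $c_i(s)$ generate $D$, formula (1) lets us read off the action of $D$ on $A$ from the action of $S$ on $V\otimes A$. Neither $V$ nor the chart needs to be $G$-invariant in what follows.

## 3. Proof of the theorem

### Step 1. The choice of $\varepsilon$

Let $0\ne E\subsetneq\mathbb CG$ be a subrepresentation. We claim that $\theta(E)$, an affine function of $\varepsilon$, is not identically zero. Replacing $E$ by a complement only changes the sign, so we may assume $E^G=0$. Then $\theta^N(E)>0$ if $E^N=0$, and $\theta^H(E^N)>0$ otherwise. This proves the claim.

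There are finitely many such $E$ up to isomorphism. So for $\varepsilon$ in some interval $(0,\varepsilon_0)$, all the numbers $\theta(E)$ are nonzero and have constant sign. For these $\varepsilon$ the parameter $\theta$ is generic, stays in one chamber, and satisfies
$$
\theta^N(E)>0\ \Longrightarrow\ \theta(E)>0\qquad(E\subset\mathbb CG).\tag{2}
$$

### Step 2. Each $B_W$ with $W\in M$ is $\theta$-stable

Apply the Lemma to the support of $W$. Then $A=\Gamma(W,\mathcal O_W)$ is a quotient of $D$, and $B_W=V\otimes A$. The identification $B_W^N=A$ is induced by the unit $\mathcal O_Y\to\mathcal R$, so it is $H$-equivariant.

Let $0\ne F\subsetneq B_W$ be a $G$-invariant $S$-submodule, and put $U=F^N\subset A$. Then
$$
F\supset V\cdot U=V\otimes U .
$$

*Suppose $F\ne V\otimes U$.* As a representation of $N$, the subspace $V\otimes U$ is a sum of copies of $\mathbb CN$, so $\theta^N$ vanishes on it. The quotient $F/(V\otimes U)$ is nonzero and has no $N$-invariants, so $\theta^N$ is positive on it. Hence $\theta^N(F)>0$, and $\theta(F)>0$ by (2).

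*Suppose $F=V\otimes U$.* Then $\theta^N(F)=0$ and $0\ne U\ne A$. For $s\in S$ and $u\in U$, formula (1) gives
$$
\sum_i v_i\otimes c_i(s)u=s\cdot u\in V\otimes U.
$$
Comparing coefficients shows that $c_i(s)u\in U$. The $c_i(s)$ generate $A$, so $U$ is an ideal of $A$. It is proper, so $1\notin U$. As $A\cong\mathbb CH$, we have $A^H=\mathbb C\cdot 1$, and therefore $U^H=0$. Hence
$$
\theta(F)=\varepsilon\,\theta^H(U)>0 .
$$

Thus $B_W$ is $\theta$-stable. By (F1), the family $(B_W)$ defines a morphism $\varphi\colon M\to\mathcal M_\theta$.

### Step 3. The morphism $\varphi$ is a closed immersion

By (F2), the composite $M\to Y/H\to\mathbb C^n/G$ is proper. This map records the action of $S^G$ on the family $(B_W)$, so $\varphi$ is a morphism over $\mathbb C^n/G$. Since $\mathcal M_\theta$ is separated, $\varphi$ is proper.

A proper morphism that is injective on points and on tangent vectors is a closed immersion. So it suffices to show that $\varphi$ is injective on $\Lambda$-points for $\Lambda=\mathbb C$ and $\Lambda=\mathbb C[t]/(t^2)$.

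Let $W,W'\subset Y\times\operatorname{Spec}\Lambda$ be two $\Lambda$-points of $M$ with the same image. Apply the Lemma to the union of their supports. Their coordinate rings $A$ and $A'$ are then quotients of $D\otimes\Lambda$. Line bundles on $\operatorname{Spec}\Lambda$ are trivial, so there is a $G$-equivariant $S\otimes\Lambda$-linear isomorphism
$$
\psi\colon V\otimes A\to V\otimes A'.
$$
Taking $N$-invariants shows that $\psi$ maps $A$ isomorphically onto $A'$. By $S$-linearity, $\psi(v\otimes a)=v\otimes\psi(a)$. Applying $\psi$ to (1) now gives
$$
\sum_i v_i\otimes\psi\bigl(c_i(s)a\bigr)=s\cdot\psi(a)=\sum_i v_i\otimes c_i(s)\psi(a).
$$
Comparing coefficients shows that $\psi\colon A\to A'$ commutes with every $c_i(s)$, so it is $D\otimes\Lambda$-linear. Hence $A$ and $A'$ have the same annihilator in $D\otimes\Lambda$, which means that $W=W'$. This proves (a).

### Step 4. The case $G\subset\mathrm{SL}_3(\mathbb C)$

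Since $M$ contains the free orbits, it dominates $\mathbb C^3/G$, so $\dim M\ge3$. By (F3), $\mathcal M_\theta$ is an integral threefold. The closed immersion $\varphi$ is therefore an isomorphism.

In particular $M$ is connected. It is open and closed in $H\text{-Hilb}(Y)$ and contains the free orbits, so it is the iterated Hilbert scheme. It is a crepant resolution because $\mathcal M_\theta$ is one. This proves (b). ∎

**Remark.** In [IIN] the iterated Hilbert scheme is taken from the outset to be a crepant resolution, by [BKR]. If one grants this, then the Lemma and Steps 1 and 2 already prove their theorem, because a morphism over $\mathbb C^3/G$ between two crepant resolutions is an isomorphism. Step 3 removes that input and gives the result in all dimensions.

## Appendix. Why the component must be specified

This example is not used in the proof. It shows that the scheme of *all* $H$-clusters in $Y$ can be disconnected even for $G\subset\mathrm{SL}_3(\mathbb C)$. So specifying the component does not weaken the theorem: the statement would be false otherwise.

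Let $\zeta$ be a primitive seventh root of unity. Let $d$ multiply $x_1,x_2,x_3$ by $\zeta,\zeta^2,\zeta^4$, and let $H$ be the group of order $21$ generated by $d$ and the cyclic permutation of the coordinates. Let $N$ be the scalar group of order $3$, and put $G=N\times H$ and $K=\langle d\rangle$.

Label the characters of $K$ by weights in $\mathbb Z/7$. Two representations of $K$ induce the same representation of $H$ exactly when they have the same number of weights in each of the sets
$$
\{0\},\qquad\{1,2,4\},\qquad\{3,5,6\}.
$$
The induced representation is regular exactly when these numbers are $(1,3,3)$.

The chart of $Y$ with $V=\langle1,x_1,x_1^2\rangle$ is $\operatorname{Spec}\mathbb C[a,b,c]$, where $a=x_2/x_1$, $b=x_3/x_1$ and $c=x_1^3$ have weights $1,3,3$. Its origin has stabiliser $K$ in $H$. Let $W_0$ be the monomial subscheme whose coordinate ring $A_0$ has basis
$$
1,\ a,\ a^2,\ ab,\ b,\ c,\ b^2,\qquad\text{of weights}\qquad 0,1,2,4,3,3,6 .
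$$
The three numbers are $(1,3,3)$, so the union $W$ of the three translates of $W_0$ is an $H$-cluster.

One $N$-isotypic part of $B_W$ is induced from $x_1\otimes A_0$, whose weights are $1,2,3,5,4,4,0$. Here the numbers are $(1,4,2)$, so this part is not $\mathbb CH$. Every $N$-isotypic part of $\mathbb CG$ is $\mathbb CH$, so $W\notin M$. Hence $H\text{-Hilb}(Y)$ is disconnected and is not isomorphic to any $\mathcal M_C$.

The cause is that $W_0$ is not a cluster for its stabiliser $K$. For nonlinear actions, the irreducibility assertion of [BKR, Theorem 1.2], quoted in [IIN, Theorem 1.1], must be read with such clusters excluded. Our proof never applies that assertion to the action of $H$ on $Y$, and it covers every cluster $W$ for which $B_W$ is a constellation.
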